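\documentclass[11pt,reqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceiling}[1]{\left\lceil#1\right\rceil}

\title{A short proof of the co-degree threshold for the Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex_2(n,\bF)$ be the largest minimum co-degree of an $n$-vertex $3$-graph with no copy of the Fano plane $\bF$. Mubayi conjectured that $\ex_2(n,\bF)=\floor{n/2}$ for large $n$. Keevash proved this with hypergraph regularity, and DeBiasio and Jiang found a second proof based on supersaturation and short cycles in directed graphs. We give a self-contained proof of about one page, which uses only inclusion--exclusion and a single extremal choice. It works for every $n\geq 792$.
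\end{abstract}

\section{Introduction}

For a $3$-graph $H$, the Tur\'an problem asks how many edges a $3$-graph on $n$ vertices can have without containing $H$. One of the few solved cases is the \emph{Fano plane} $\bF$, which has the seven vertices $a,x,x',y,y',z,z'$ and the seven edges
\begin{equation}\label{edges}
axx',\quad ayy',\quad azz',\quad xyz',\quad xy'z,\quad x'yz,\quad x'y'z'.
\end{equation}
Split $n$ vertices into parts of sizes $\floor{n/2}$ and $\ceiling{n/2}$, and let $B(n)$ consist of all triples that meet both parts. De Caen and F\"uredi \cite{DF} showed that $B(n)$ is asymptotically extremal for $\bF$. That it is exactly extremal was proved for large $n$ by F\"uredi and Simonovits \cite{FS} and by Keevash and Sudakov \cite{KS}, and for all $n\geq7$ by Bellmann and Reiher \cite{BR}.

This note concerns the co-degree version of the problem. For a pair $P=\{x,y\}$ of distinct vertices in a $3$-graph $G$, the \emph{co-neighborhood} $N(P)=N(x,y)$ is the set of vertices $z$ with $xyz\in E(G)$. In particular, $x,y\notin N(x,y)$. The \emph{minimum co-degree} $\delta_2(G)$ is the smallest size of a co-neighborhood, and $\ex_2(n,H)$ is the maximum of $\delta_2(G)$ over all $H$-free $3$-graphs $G$ on $n$ vertices.

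The natural construction is again $B(n)$. To see that it is $\bF$-free, note that each of its edges contains two pairs that cross the partition. No two edges of $\bF$ share a pair, so a copy of $\bF$ would contain $14$ crossing pairs, whereas seven vertices span at most $3\cdot4=12$. Hence, for $n\geq3$,
\begin{equation}\label{lower}
\ex_2(n,\bF)\geq\delta_2(B(n))=\floor{n/2}.
\end{equation}

Mubayi \cite{M} showed that \eqref{lower} is asymptotically sharp and conjectured that equality holds for large $n$. Keevash \cite{K} proved the conjecture by hypergraph regularity and stability. (He also showed that $B(n)$ is the only extremal $3$-graph for large even $n$, which we do not reprove.) DeBiasio and Jiang \cite{DJ} then gave a much shorter proof, the simplest we are aware of. They introduce $3$-graphs called \emph{rings}, since studied under the name \emph{zycles} \cite{PS,W}. They find a homomorphic image of a short ring by applying a theorem of Chv\'atal and Szemer\'edi \cite{CS} to an auxiliary directed graph, pass to a blow-up of a ring by co-degree supersaturation \cite{KZ}, and locate $\bF$ by averaging over the blow-up.

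We give a proof that needs no rings, directed graphs or supersaturation, and that quotes no earlier result. It also yields an explicit range of $n$, which the previous proofs leave unspecified.

\begin{theorem}\label{main}
If $n\geq792$, then $\ex_2(n,\bF)=\floor{n/2}$.
\end{theorem}

The idea is to choose two pairs, from a suitable class, whose co-neighborhoods have the largest possible intersection $A$. If there is no Fano plane, we find two further pairs in the class whose co-neighborhoods both miss $A$. But two sets of size greater than $n/2$ that miss $A$ have more than $|A|$ elements in common.

Two ingredients are borrowed. As in \cite{M,DJ}, we obtain $\bF$ from an octahedron whose three parts have a common co-neighbor. Also, Lemma \ref{rich} is a small case of the classical counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} and Erd\H{o}s \cite{E}. The new step is the extremal choice, which takes the place of finding a ring and averaging over it.

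Section \ref{lemmas} contains two short lemmas, and Section \ref{fano} contains the proof of Theorem \ref{main}. In Section \ref{remarks} we compare the argument with that of \cite{DJ} and comment on small $n$.

\section{Lemmas}\label{lemmas}

We will apply the following standard form of inclusion--exclusion three times.

\begin{lemma}\label{overlap}
Among any $m\geq2$ subsets $S_1,\dots,S_m$ of a finite set $U$ there are two, $S_i$ and $S_j$ with $i\neq j$, such that
\[
|S_i\cap S_j|\geq\frac{|S_1|+\dots+|S_m|-|U|}{\binom m2}.
\]
\end{lemma}

\begin{proof}
An element that lies in exactly $d$ of the sets lies in $\binom d2\geq d-1$ of their pairwise intersections. Summing over $U$ gives $\sum_{i<j}|S_i\cap S_j|\geq\sum_i|S_i|-|U|$. Take the largest term on the left.
\end{proof}

\begin{definition}
For disjoint pairs $P=\{x,x'\}$ and $Q=\{y,y'\}$ in a $3$-graph, let
\[
D(P,Q)=N(x,y)\cap N(x',y)\cap N(x,y')\cap N(x',y').
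\]
We call $(P,Q)$ \emph{rich} if $|D(P,Q)|\geq12$.
\end{definition}

The number $12$ is chosen so that, by the next lemma, each rich $(P,Q)$ has another one inside $D(P,Q)$.

\begin{lemma}\label{rich}
Let $G$ be a $3$-graph on a set $V$ of $n\geq792$ vertices with $\delta_2(G)>n/2$. Then every set of $12$ vertices contains disjoint pairs $P,Q$ such that $(P,Q)$ is rich.
\end{lemma}

\begin{proof}
Split the set into parts $X$ and $Y$ with $|X|=3$ and $|Y|=9$. For $x\in X$, let
\[
S_x=\{(y,v)\in Y\times V: v\in N(x,y)\}.
\]
Each of these three sets has more than $9n/2$ elements, and $|Y\times V|=9n$. By Lemma \ref{overlap}, there are distinct $x,x'\in X$ with
\[
|S_x\cap S_{x'}|>\frac{27n/2-9n}{3}=\frac{3n}{2}.
\]
For $y\in Y$, let $T_y=N(x,y)\cap N(x',y)$. The sizes of these nine subsets of $V$ add up to $|S_x\cap S_{x'}|$. By Lemma \ref{overlap} again, there are distinct $y,y'\in Y$ with
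\[
|D(\{x,x'\},\{y,y'\})|=|T_y\cap T_{y'}|>\frac{3n/2-n}{36}=\frac{n}{72}\geq11.\qedhere
\]
\end{proof}

\section{The co-degree threshold for the Fano plane}\label{fano}

The \emph{octahedron} with parts $\{x,x'\}$, $\{y,y'\}$, $\{z,z'\}$ consists of the eight triples with one vertex in each part. Following \cite{DJ}, we write $\bF^*$ for the octahedron together with a seventh vertex $a$ and the edges $axx'$, $ayy'$, $azz'$. By \eqref{edges}, $\bF^*$ contains $\bF$. DeBiasio and Jiang proved their result for all $3$-graphs between $\bF$ and $\bF^*$, and our argument has the same generality. Theorem \ref{main} is the case $F=\bF$ of the following.

\begin{theorem}\label{Fstar}
If $n\geq792$ and $\bF\subseteq F\subseteq\bF^*$, then $\ex_2(n,F)=\floor{n/2}$.
\end{theorem}

\begin{proof}
The lower bound follows from \eqref{lower}. For the upper bound, suppose that $G$ is an $\bF^*$-free $3$-graph on a set $V$ of $n$ vertices with $\delta_2(G)\geq\floor{n/2}+1>n/2$.

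By Lemma \ref{rich}, a rich $(P,Q)$ exists. Choose one for which
\[
A=N(P)\cap N(Q)
\]
is as large as possible. Since $|D(P,Q)|\geq12$, Lemma \ref{rich} also gives a rich $(P',Q')$ with $P',Q'\subseteq D(P,Q)$.

By the definition of $D(P,Q)$, the pairs $P,Q,P'$ are disjoint and are the parts of an octahedron in $G$. A vertex of $A\cap N(P')=N(P)\cap N(Q)\cap N(P')$ would lie outside this octahedron and extend it to a copy of $\bF^*$. Hence $N(P')\subseteq V\setminus A$, and in the same way $N(Q')\subseteq V\setminus A$. Now Lemma \ref{overlap} with $m=2$ and $U=V\setminus A$ gives
\begin{equation}\label{gain}
|N(P')\cap N(Q')|\geq|N(P')|+|N(Q')|-(n-|A|)>|A|,
\end{equation}
contradicting the choice of $(P,Q)$.
\end{proof}

\section{Concluding remarks}\label{remarks}

The proof above is related to rings as follows. Repeating the step from $(P,Q)$ to $(P',Q')$ gives a sequence $(P_i,Q_i)$ with $P_{i+1},Q_{i+1}\subseteq D(P_i,Q_i)$. The blown-up ring of \cite{DJ} is exactly a cyclic sequence of this kind in which all the pairs are disjoint. The averaging argument there rests on the same local fact as ours: in the absence of $\bF^*$, a co-neighbor of both $P_i$ and $Q_i$ is a co-neighbor of neither $P_{i+1}$ nor $Q_{i+1}$. The Chv\'atal--Szemer\'edi theorem and supersaturation are used to make the sequence close up. Inequality \eqref{gain} shows that this can be avoided, because $|N(P_i)\cap N(Q_i)|$ increases at every step.

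We have not optimized the constant $792$. If one looks only for $\bF$ and allows a small additive error, then richness can be dropped and the extremal choice works for every $n$. In particular, Mubayi's asymptotic result has a proof of a few lines.

\begin{proposition}\label{alln}
For every $n\geq4$, we have $\ex_2(n,\bF)<n/2+2$.
\end{proposition}

\begin{proof}
Suppose that $G$ is an $\bF$-free $3$-graph on $n$ vertices with $\delta_2(G)\geq n/2+2$. Choose distinct vertices $x,x',y,y'$ so that $A=N(x,x')\cap N(y,y')$ is as large as possible. Any two co-neighborhoods share at least four vertices, so there are four distinct vertices
\[
z_1,z_2\in N(x,y')\cap N(x',y),\qquad z_1',z_2'\in N(x,y)\cap N(x',y').
\]
A vertex $a\in A\cap N(z_i,z_i')$ would complete the Fano plane \eqref{edges} with $z=z_i$ and $z'=z_i'$. Thus $N(z_1,z_1')$ and $N(z_2,z_2')$ both miss $A$. As in \eqref{gain}, they share more than $|A|$ vertices, a contradiction.
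\end{proof}

For $n=5$ and $n=6$, the complete $3$-graph is $\bF$-free and has minimum co-degree greater than $n/2$, so Theorem \ref{main} needs some lower bound on $n$. Proposition \ref{alln} and the result of \cite{BR} suggest the following question.

\begin{problem}
Is $\ex_2(n,\bF)=\floor{n/2}$ for every $n\geq7$?
\end{problem}

\end{document}
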